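\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A normal basis theorem for finite semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\def\ef{\mathbb{F}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\l{\lambda}
\def\G{\Gamma}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\ov{\overline}

\begin{document}
\maketitle

\begin{abstract}
We prove that the additive group of an arbitrary semifield of order $p^r$ is a free module
over each $p$-group $P$ of autotopisms. In particular $|P|$ divides $r,$ and the subplane
fixed by $P$ has order exactly $p^{r/|P|}.$ We also prove that the derivations of a finite
semifield commute and are semisimple. Both results come from a Frobenius splitting, built
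from the determinant of the multiplication, which commutes with all autotopisms.
As an application we verify Hughes' solvability conjecture for all semifields of dimension $n$
over a center of order $q\not\equiv 2\pmod 3,$ provided $n$ is divisible neither by $3$ nor by $8.$
In characteristic $2$ the number $8$ can be replaced by $64.$
The conjecture remains open in general.
\end{abstract}

\section{Introduction}

Let $F$ be a vector space of dimension $r\geq 1$ over $\ef_p.$ A bilinear product $*$ on $F$
without zero divisors makes $(F,+,*)$ a {\bf presemifield} of order $p^r.$ We speak of a
{\bf semifield} when the product has a unit. An {\bf autotopism} is a triple
$(\a_1,\a_2,\b)\in GL(r,p)^3$ such that
$$\a_1(x)*\a_2(y)=\b(x*y)\quad\mbox{for all } x,y.$$
Every presemifield is isotopic to a semifield, and isotopic presemifields have conjugate autotopism groups.
If the corresponding projective plane is not Desarguesian, then its collineation group is an
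extension of a group of order $p^{3r}$ by the autotopism group (see Albert \cite{Albert} and
\cite{HP}, Chapter VIII).
\par
The main question about these groups is the conjecture of Hughes that they are always solvable
(\cite{HP}, Chapter VIII, Section 6, and Question 11.76 of the Kourovka notebook).
Much of the evidence comes from computing the group for a given family. Examples are
the census in characteristic $2$ by Bartoli, Bierbrauer, Kyureghyan, Giulietti, Marcugini and
Pambianco \cite{BBKGMP}, which is the starting point of this paper, the work on cyclic semifields
\cite{Dempwolff,SZ}, and \cite{KLT} for a commutative family.
It is unlikely that this approach can be completed. There are superpolynomially many semifields
in every characteristic (see K\"olsch, Santonastaso and Zhou \cite{KSZ}), and even in prime dimension
unexpected examples have recently appeared (Nagy and Zhou \cite{NZ}).
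\par
The results we know that apply to all semifields mostly concern involutions, whose fixed
structure is given by Baer's theorem. Burmester and Hughes \cite{BH} used them to settle the case of odd
dimension, and Ganley \cite{Ganley} studied them in even order. Kravtsova and Skok have investigated
$2$-subgroups and particular simple subgroups, see \cite{Kravtsova,KS} and the references there.
For odd $p,$ Foulser's theory \cite{Foulser} shows that an autotopism of order $p$ cannot fix a Baer subplane.
\par
Our aim is to determine, for every finite semifield, how the $p$-subgroups of the autotopism group
act on the additive group. The answer is the one which the normal basis theorem gives for a Galois
extension, although neither associativity nor commutativity is available.
We have not found this statement in the literature.
\par
The tools have a history of their own. The determinant of the multiplication was studied by
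Menichetti \cite{Menichetti} and in \cite{NZ}, mainly over large fields. We need no hypothesis on the size of the field.
We show that the determinant always defines a {\bf Frobenius splitting} in the sense of Mehta and Ramanathan \cite{MR}.
The criterion behind this is Fedder's \cite{Fedder}, and its connection with counting points
goes back to the Chevalley--Warning theorem (see Knutson \cite{Knutson}).
We combine the splitting with the transfer ideal of modular invariant theory. The zero set of that ideal is
known (see \cite{Fleischmann}), and splittings of invariant rings have been studied for example in \cite{Jeffries}.
Everything we need from these sources is proved below.

\subsection{Notation}
\label{notationsub}

Let $S=(F,+,*)$ be a semifield of order $p^r$ and $\G$ its autotopism group.
Denote by $X,Y,Z$ the space $F$ with $\G$ acting through $\a_1,\a_2,\b,$ respectively.
Thus the product is a map $X\times Y\to Z$ which satisfies $g(x*y)=g(x)*g(y)$ for $g\in\G.$
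Put $L_x(y)=x*y$ and $R_y(x)=x*y.$ If $V$ is a module for a finite group $G,$ then
$V^G$ is the space of fixed vectors and $\Tr_G=\sum_{g\in G}g$ is the {\bf transfer.}
\par
Let the center of $S$ have order $q$ and let $n$ be the dimension of $S$ over its center.
The center can be identified with the set of triples of additive maps such that
$\l_1(x)*y=x*\l_2(y)=\l_3(x*y)$ for all $x,y.$ Hence $\G$ acts on it by field automorphisms.
The kernel $\G_0$ of this action consists of the $\ef_q$-linear autotopisms, and $\G/\G_0$ is cyclic.
The {\bf scalar} autotopisms $(a,b,ab),$ where $a,b\in\ef_q^{*},$ form a central subgroup $\Lambda$ of $\G_0.$

\begin{Lemma}
\label{isolemma}
Let $P$ be a $p$-subgroup of $\G.$ Then $X,Y,Z$ are isomorphic faithful $P$-modules, and
$P$ is a group of automorphisms of a semifield isotopic to $S.$
\end{Lemma}
\begin{proof}
Choose nonzero vectors $x_0\in X^P$ and $y_0\in Y^P.$ Then $L_{x_0}:Y\to Z$ and $R_{y_0}:X\to Z$
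are isomorphisms of $P$-modules. An element acting trivially on one of the three modules
therefore acts trivially on all of them. The product
$u\circ v=R_{y_0}^{-1}(u)*L_{x_0}^{-1}(v)$ on $Z$ has the unit $x_0*y_0$ and is preserved by $P.$
\end{proof}

\subsection{The main results}

\begin{Theorem}
\label{maintheorem}
Let $S$ be a semifield of order $p^r$ and $P$ a $p$-group of autotopisms of $S.$
Then $X,Y$ and $Z$ are free $\ef_p[P]$-modules. In particular $|P|$ divides $r.$
If $P\leq\G_0,$ then $|P|$ divides $n.$
\end{Theorem}

Equivalently, $X,Y,Z$ are projective modules for the full autotopism group.
There is an infinitesimal counterpart. Let $k$ be the algebraic closure of $\ef_p.$

\begin{Definition}
A {\bf ternary derivation} of $S$ is a triple $(A,B,C)$ of $k$-linear maps of $F\otimes_{\ef_p}k$
such that $A(x)*y+x*B(y)=C(x*y)$ for all $x,y\in F\otimes_{\ef_p}k.$
\end{Definition}

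\begin{Theorem}
\label{derivationtheorem}
The ternary derivations of a finite semifield commute and are simultaneously diagonalizable.
In particular a finite semifield has no nonzero nilpotent derivation.
\end{Theorem}

Our contribution to the conjecture of Hughes is the following.

\begin{Theorem}
\label{solvabletheorem}
Let $S$ be a semifield of dimension $n$ over its center $\ef_q,$ where $q\not\equiv 2\pmod 3$
and $3\nmid n.$ Assume that $8\nmid n$ if $q$ is odd, and that $64\nmid n$ if $q$ is even.
Then the autotopism group of $S$ is solvable.
\end{Theorem}

Among the dimensions divisible by $4$ this covers $n\equiv\pm 4\pmod{24}$ in characteristic $3.$
In characteristic $2,$ for a center containing $\ef_4,$ it covers $n=4,8,16,20,28,32,40,\dots$
We do not prove the full conjecture.

\subsection{The structure of the paper}

The splitting is constructed in Section \ref{detsection} and applied to the transfer ideal
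in Section \ref{transfersection}. Theorem \ref{maintheorem} is proved for groups of order $p$ in
Section \ref{cyclicsection} and in general in Section \ref{generalsection}, where we also list
some consequences. Section \ref{derivationsection} contains the proof of Theorem \ref{derivationtheorem}.
The primes dividing $q-1$ are treated in Section \ref{tamesection}, and Theorem \ref{solvabletheorem}
follows in Section \ref{solvablesection}. Only Sections \ref{tamesection} and \ref{solvablesection}
quote substantial results from group theory.

\section{The determinant form}
\label{detsection}

Fix bases of $X,Y,Z$ and let $x_1,\dots ,x_r$ be the coordinates on $X.$
The group $GL(X),$ and hence $\G,$ acts on the graded polynomial ring
$R=\ef_p[x_1,\dots ,x_r].$ The component of degree $1$ is the dual module $X^{*}.$
The entries of $L_x$ are linear forms in $x_1,\dots ,x_r.$

\begin{Definition}
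The {\bf determinant form} of $S$ is $f=\det L_x\in R.$ Further we put
$\partial_i=\partial/\partial x_i$ and $\partial=\partial_1^{p-1}\cdots\partial_r^{p-1}.$
\end{Definition}

The form $f$ has degree $r.$ As $S$ has no zero divisors, $f$ does not vanish at any nonzero point of $\ef_p^r.$

\begin{Lemma}
\label{flemma}
The polynomial $f^{p-1}$ is invariant under $\G,$ and $\partial(f^{p-1})=-1.$
\end{Lemma}
\begin{proof}
An autotopism satisfies $L_{\a_1(x)}=\b L_x\a_2^{-1},$ which is an identity between matrices of linear forms.
It therefore multiplies $f$ by an element of $\ef_p^{*}.$ This proves the first claim.
\par
Let $c$ be the coefficient of $(x_1\cdots x_r)^{p-1}$ in $f^{p-1}.$
The sum $\sum_{a\in\ef_p}a^e$ equals $-1$ if $e$ is a positive multiple of $p-1,$ and $0$ otherwise.
As $f^{p-1}$ is homogeneous of degree $r(p-1),$ it follows that
$$(-1)^rc=\sum_{a\in\ef_p^r}f(a)^{p-1}=p^r-1=-1.$$
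Every other monomial of degree $r(p-1)$ is annihilated by $\partial.$ Hence
$\partial(f^{p-1})=c\,((p-1)!)^r=(-1)^rc=-1.$
\end{proof}

\begin{Lemma}
\label{partiallemma}
The operator $\partial$ commutes with $GL(X).$ Moreover $\partial\partial_i=\partial_i\partial=0$
for all $i,$ and $\partial(a^ph)=a^p\partial(h)$ for $a,h\in R.$
\end{Lemma}
\begin{proof}
The $\partial_i$ commute, satisfy $\partial_i^p=0$ and annihilate $p$-th powers.
This gives the second sentence. It also shows that each homogeneous polynomial of degree $r(p-1)$
in the $\partial_i$ is a multiple of $\partial.$ Consequently $GL(X)$ acts by conjugation on
the line $\ef_p\partial.$ A transvection has order $p$ and acts trivially on this line.
A diagonal matrix acts by the $(p-1)$-th power of an element of $\ef_p^{*},$ hence trivially as well.
These matrices generate $GL(X).$
\end{proof}

For each $h\in R$ the polynomial $\partial(h)$ is annihilated by all $\partial_i.$ It is therefore a polynomial in
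$x_1^p,\dots ,x_r^p,$ and so it is the $p$-th power of a unique element of $R.$

\begin{Definition}
The {\bf splitting} of $S$ is the map $\phi:R\to R$ given by
\begin{equation}
\label{phiequ}
\phi(h)^p=-\partial(f^{p-1}h).
\end{equation}
\end{Definition}

\begin{Proposition}
\label{phiprop}
The map $\phi$ is additive, commutes with $\G$ and satisfies $\phi(a^p)=a$ for all $a\in R.$
\end{Proposition}
\begin{proof}
The map $a\mapsto a^p$ is additive and injective and commutes with $\G.$ The right side of
(\ref{phiequ}) is additive in $h,$ and it commutes with $\G$ by Lemmas \ref{flemma} and \ref{partiallemma}.
This proves the first two claims. Finally $\phi(a^p)^p=-a^p\partial(f^{p-1})=a^p.$
\end{proof}

\section{The transfer ideal}
\label{transfersection}

For $G\leq\G$ let $I_G=\Tr_G(R).$ This is an ideal of the invariant ring $R^G.$
The transfer preserves degrees, so a linear form belongs to $I_G$ if and only if it belongs to $\Tr_G(X^{*}).$

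\begin{Proposition}
\label{radicalprop}
Let $G\leq\G$ and $h\in R^G.$ If some positive power of $h$ lies in $I_G,$ then $h\in I_G.$
\end{Proposition}
\begin{proof}
For large $e$ we have $h^{p^e}=\Tr_G(u)$ with $u\in R.$ Apply $\phi$ to this equation $e$ times.
By Proposition \ref{phiprop} the result is $h=\Tr_G(\phi^e(u)).$
\end{proof}

\begin{Corollary}
\label{vanishcor}
Let $G\leq\G$ and $h\in R^G.$ If $h$ vanishes at each point of $X\otimes k$ whose stabilizer
in $G$ is nontrivial, then $h\in I_G.$
\end{Corollary}
\begin{proof}
Let $a\in X\otimes k$ have trivial stabilizer. There is $u\in R\otimes k$ which takes the value $1$ at $a$ and
the value $0$ at the other points of the orbit of $a.$ Then $\Tr_G(u)$ takes the value $1$ at $a.$
As $u$ is a $k$-linear combination of elements of $R,$ some element of $I_G$ does not vanish at $a.$
\par
It follows that $h$ vanishes at all common zeros of $I_G$ in $X\otimes k.$ By the Nullstellensatz
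$h^j=\sum_{i=1}^s a_iu_i$ for some $j\geq 1,$ with $a_i\in R$ and $u_i\in I_G.$
As $h$ and the $u_i$ are invariant, we obtain
$$h^{j|G|}=\prod_{g\in G}\sum_{i=1}^s g(a_i)u_i.$$
The polynomial $\prod_{g}\sum_i g(a_i)T_i$ in indeterminates $T_i$ has coefficients in $R^G$
and no constant term. Hence $h^{j|G|}\in I_G,$ and Proposition \ref{radicalprop} applies.
\end{proof}

\section{The special case $|P|=p$}
\label{cyclicsection}

In this section $P=\langle g\rangle\leq\G$ has order $p.$ Put $\d=g-1,$ so that $\Tr_P=\d^{p-1}.$
A $P$-module is free if and only if all Jordan blocks of $\d$ have size $p.$

\begin{Lemma}
\label{blocklemma}
Each Jordan block of $\d$ on $X$ has size $1$ or $p.$
\end{Lemma}
\begin{proof}
The block sizes on $X$ and on $X^{*}$ agree. Suppose there is a block on $X^{*}$ of size $j,$ where $1<j<p.$
In that block we find linear forms $\ell,\ell'$ such that
$$\d\ell'=\ell,\qquad \d\ell=0,\qquad \ell\notin\d^{p-1}X^{*}.$$
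We have $g^t\ell'=\ell'+t\ell,$ and therefore
$$\Tr_P(\ell'^{\,p-1})=\sum_{t\in\ef_p}(\ell'+t\ell)^{p-1}=-\ell^{p-1}.$$
Proposition \ref{radicalprop} yields $\ell\in\Tr_P(X^{*})=\d^{p-1}X^{*},$ a contradiction.
\end{proof}

\begin{Proposition}
\label{cyclicprop}
$X$ is a free $\ef_p[P]$-module.
\end{Proposition}
\begin{proof}
Let $\d$ have $a$ blocks of size $p$ and $b$ blocks of size $1$ on $X.$
By Lemma \ref{isolemma} the same holds on $Y$ and $Z,$ and $a>0.$
Choose $x'\in X$ such that $x=\Tr_P(x')\not=0.$ For $y\in Y^P$ we have
$$x*y=\sum_{t=0}^{p-1}g^t(x')*g^t(y)=\Tr_P(x'*y).$$
Thus the injective map $L_x$ sends $Y^P,$ of dimension $a+b,$ into $\Tr_P(Z),$ of dimension $a.$
It follows that $b=0.$
\end{proof}

\section{The general case}
\label{generalsection}

A module can be free over each subgroup of order $p$ without being free over the whole group.
Corollary \ref{vanishcor} excludes this behaviour in our situation. We use the following standard test.

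\begin{Lemma}
\label{freelemma}
Let $P$ be a $p$-group and $V$ a finite $\ef_p[P]$-module such that $V^P=\Tr_P(V).$ Then $V$ is free.
\end{Lemma}
\begin{proof}
Choose $v_1,\dots ,v_s$ such that the vectors $\Tr_P(v_i)$ form a basis of $V^P.$
The homomorphism $\ef_p[P]^s\to V$ which sends the $i$-th generator to $v_i$ is injective on the
space of fixed vectors. A nonzero module has a nonzero fixed vector, so the homomorphism is injective.
Free modules over the algebra of a finite group are injective modules, so the image has a complement in $V.$
The image contains $V^P.$ Hence the complement has no nonzero fixed vector and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $\ell\in X^{*}$ be invariant under $P,$ and let $a\in X\otimes k$ have a nontrivial stabilizer in $P.$
Then $a$ is fixed by an element $g\in P$ of order $p.$ By Proposition \ref{cyclicprop} all Jordan blocks
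of $g$ have size $p\geq 2,$ so $a=(g-1)a'$ for some $a'\in X\otimes k.$ As $\ell$ is invariant, $\ell(a)=0.$
\par
Corollary \ref{vanishcor} now shows $\ell\in\Tr_P(X^{*}).$ By Lemma \ref{freelemma} the module $X^{*}$ is free.
Hence so is $X,$ and by Lemma \ref{isolemma} so are $Y$ and $Z.$ In particular
\begin{equation}
\label{indexequ}
|X|=|X^P|^{|P|}.
\end{equation}
This shows that $|P|$ divides $r.$ If $P\leq\G_0,$ then $X^P$ is an $\ef_q$-subspace, and
(\ref{indexequ}) shows that $|P|$ divides $n.$
\end{proof}

\begin{Corollary}
Let $P$ be a $p$-group of automorphisms of a semifield $S$ of order $p^r.$
\begin{itemize}
\item $S$ has a basis over $\ef_p$ which is a union of regular orbits of $P.$
\item For each $H\leq P$ the subsemifield $S^H$ has order $p^{r/|H|},$ and $\Tr_H:S\to S^H$ is onto.
\item Distinct subgroups of $P$ have distinct fixed subsemifields.
\end{itemize}
\end{Corollary}
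\begin{proof}
The first two statements hold in any free module. If $S^H=S^{H'},$ then $\langle H,H'\rangle$ has
this same fixed subsemifield. By the second statement $H,H'$ and $\langle H,H'\rangle$ have equal orders.
\end{proof}

\begin{Corollary}
Consider a non-Desarguesian semifield plane of order $p^r.$
\begin{itemize}
\item The fixed structure of a $p$-group $P$ of autotopisms is a subplane of order $p^{r/|P|}.$
\item The order of a Sylow $p$-subgroup of the collineation group divides $r\,p^{3r}.$
If $p\nmid r,$ then there is no autotopism of order $p.$
\item If $G$ is a nonabelian composition factor of the collineation group, then the $p$-part of $|G|$ divides $n.$
For example, $PSL(2,p^j)$ can be such a factor only if $p^j$ divides $n.$
\end{itemize}
\end{Corollary}
\begin{proof}
For the first statement coordinatize the plane by the semifield of Lemma \ref{isolemma}.
The others follow from Theorem \ref{maintheorem}, since the collineation group has a normal subgroup
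of order $p^{3r}$ with quotient $\G,$ and $\G/\G_0$ is cyclic.
\end{proof}

The divisibility in Theorem \ref{maintheorem} cannot be improved for any pair $(p,r),$ as the field of order $p^r$ shows.
Both distributive laws are needed. A Hall quasifield of order $p^{2m}$ has a group of $p^m$ automorphisms
which fixes a subfield of order $p^m$ elementwise.

\section{Derivations}
\label{derivationsection}

We extend $\partial$ to $R\otimes k$ by linearity. The identities in the second sentence of
Lemma \ref{partiallemma} remain valid.

\begin{Proposition}
\label{nilpotentprop}
Let $(A,B,C)$ be a ternary derivation such that $A,B,C$ are nilpotent. Then $A=B=C=0.$
\end{Proposition}
\begin{proof}
Consider the derivation $\theta=\sum_i(Ax)_i\partial_i$ of $R\otimes k.$
From $L_{Ax}=CL_x-L_xB$ we obtain
$$\theta(f)=f\,\tr(L_x^{-1}L_{Ax})=(\tr\,C-\tr\,B)f=0.$$
As $\tr\,A=0,$ we have $\theta(h)=\sum_i\partial_i((Ax)_ih)$ for all $h.$
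By Lemma \ref{partiallemma} this implies $\partial(\theta(h))=0$ for all $h.$
\par
Suppose $A\not=0.$ On linear forms $\theta$ acts as the transpose of $A.$ Hence there are linear forms
$\ell,\ell'$ such that $\theta(\ell')=\ell\not=0$ and $\theta(\ell)=0.$ Then
$$0=\partial\bigl(\theta(f^{p-1}\ell^{p-1}\ell')\bigr)=\partial(f^{p-1}\ell^p)=-\ell^p,$$
a contradiction. So $A=0.$ The same argument for the opposite semifield shows $B=0.$
Finally $C$ vanishes on all products, and these span $F\otimes k.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{derivationtheorem}]
The ternary derivations form the Lie algebra of triples which annihilate the multiplication,
seen as an element of $X^{*}\otimes Y^{*}\otimes Z\otimes k.$
The Jordan decomposition is compatible with duals and tensor products. The nilpotent part of a ternary
derivation is therefore again a ternary derivation, and it is zero by Proposition \ref{nilpotentprop}.
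Hence each ternary derivation $D$ is semisimple, and so is $\mathrm{ad}\,D.$
\par
Suppose $[D,E]=\l E$ for a ternary derivation $E\not=0$ and a scalar $\l\not=0.$ Then $(\mathrm{ad}\,E)(D)\not=0$ and
$(\mathrm{ad}\,E)^2(D)=0,$ which is impossible as $\mathrm{ad}\,E$ is semisimple.
It follows that $\mathrm{ad}\,D=0$ for all $D.$ Commuting semisimple maps are simultaneously diagonalizable.
\end{proof}

Theorem \ref{derivationtheorem} does not extend to arbitrary finite-dimensional division algebras of characteristic $p.$
The field $\ef_p(t),$ of dimension $p$ over $\ef_p(t^p),$ has the nilpotent derivation $d/dt.$

\section{The divisors of $q-1$}
\label{tamesection}

The next lemma is elementary. For elementary abelian $2$-groups a divisibility of this kind
is due to Kravtsova \cite{Kravtsova}.

\begin{Lemma}
\label{tamelemma}
Let $E\leq\G_0$ be abelian of exponent dividing $q-1.$ Then $|E:E\cap\Lambda|$ divides $n.$
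\end{Lemma}
\begin{proof}
The $\ef_q$-spaces $X,Y,Z$ are direct sums of eigenspaces $X_\chi,Y_\chi,Z_\chi,$ where $\chi$ runs over
the characters $E\to\ef_q^{*}.$ If $0\not=x\in X_\chi,$ then the bijection $L_x$ maps $Y_\psi$ into
$Z_{\chi\psi}$ for each $\psi.$ The analogous statement holds for $R_y.$ It follows that
$$\dim Y_\psi=\dim Z_{\chi\psi}\ \mbox{ if } X_\chi\not=0,\qquad
\dim X_\chi=\dim Z_{\chi\psi}\ \mbox{ if } Y_\psi\not=0.$$
In particular the three dimension functions are translates of each other.
Let $H$ be the group generated by the quotients $\chi/\chi',$ where $X_\chi$ and $X_{\chi'}$ are nonzero.
By the first equation the dimension function of $Z$ is invariant under $H.$ Hence so is that of $X.$
As the latter is supported on a single coset of $H,$ we see that $|H|$ divides $n.$
\par
The common kernel of the characters in $H$ consists of the elements of $E$ which act as scalars on $X.$
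These act as scalars on $Y$ and $Z$ as well. Thus the kernel is $E\cap\Lambda,$ and $|H|=|E:E\cap\Lambda|.$
\end{proof}

\begin{Proposition}
\label{complementprop}
Let $\ell$ be an odd prime which divides $q(q-1)$ but not $n.$ Then $\G_0$ has a normal $\ell$-complement.
In particular each nonabelian composition factor of $\G$ has order prime to $\ell.$
\end{Proposition}
\begin{proof}
If $\ell=p,$ then $\ell$ does not divide $|\G_0|,$ by Theorem \ref{maintheorem}.
If $\ell$ divides $q-1,$ then Lemma \ref{tamelemma} shows that all elements of order $\ell$ in $\G_0$
lie in the central subgroup $\Lambda.$ By a theorem of It\^o (\cite{Huppert}, IV.5.5), a finite group in which
all elements of odd prime order $\ell$ are central has a normal $\ell$-complement.
\end{proof}

\section{Solvability}
\label{solvablesection}

We quote the following facts.
\begin{itemize}
\item[(a)] A nonabelian finite simple group of order prime to $3$ is a Suzuki group $Sz(2^j),$
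where $j\geq 3$ is odd (Thompson and Glauberman, see \cite{Glauberman}).
\item[(b)] A Sylow $2$-subgroup of $Sz(2^j)$ has order $2^{2j}.$ Its normalizer is a Frobenius group
with cyclic complement of order $2^j-1$ (Suzuki \cite{Suzuki}).
\item[(c)] Let an element $t$ of odd order act nontrivially on a $2$-group $Q,$ but trivially on each proper
$t$-invariant subgroup. Then $Q/Q'$ is elementary abelian, $t$ acts irreducibly and nontrivially on $Q/Q',$
and $Q'$ is an elementary abelian central subgroup of $Q$ (Hall and Higman, see \cite{Gorenstein}, Theorem 5.3.7).
\end{itemize}

\begin{Lemma}
\label{suzukilemma}
Assume that a Suzuki group is a composition factor of $\G_0.$ Then $64$ divides $n$ if $q$ is even,
and $8$ divides $n$ if $q$ is odd.
\end{Lemma}
\begin{proof}
For even $q$ this follows from (b) and Theorem \ref{maintheorem}. Let $q$ be odd, and let
$G/M\cong Sz(2^j),$ where $G\leq\G_0.$ Choose a prime $\ell$ dividing $2^j-1.$ The order $d$ of $2$ modulo $\ell$
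divides $j,$ so $d$ is odd and $d\geq 3.$
\par
Let $T$ be a Sylow $2$-subgroup of $G.$ By the Frattini argument $N_G(T)$ maps onto the normalizer of
$TM/M$ in $G/M.$ By (b) there is an $\ell$-element $t\in N_G(T)$ which does not centralize $T.$
Let $Q\leq T$ be minimal among the $t$-invariant subgroups not centralized by $t.$
By (c), $W=Q/Q'$ is a nontrivial irreducible $\ef_2[\langle t\rangle]$-module.
The eigenvalues of $t$ on $W$ are the conjugates $\zeta^{2^i}$ of a root of unity $\zeta\not=1$ whose order is a power of $\ell.$
In particular $\dim W\geq d\geq 3.$
\par
Suppose $Q'\not=1.$ As $t$ centralizes $Q',$ the commutator map followed by a nonzero linear form on $Q'$
is a nonzero $t$-invariant bilinear form on $W.$ It is nondegenerate by irreducibility.
Hence $\zeta^{-1}$ is an eigenvalue, and $-1$ is a power of $2$ modulo $\ell.$ This is impossible as $d$ is odd.
\par
We conclude that $Q=W$ is elementary abelian of order at least $8.$ The element $t$ fixes no nonidentity element of $Q,$
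whereas it centralizes $\Lambda.$ Hence $Q\cap\Lambda=1,$ and $|Q|$ divides $n$ by Lemma \ref{tamelemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvabletheorem}]
Suppose that $\G$ is not solvable. As $\G/\G_0$ is cyclic, $\G_0$ has a nonabelian composition factor.
The prime $3$ divides $q(q-1)$ but not $n.$ By Proposition \ref{complementprop} this factor has order prime to $3,$
and by (a) it is a Suzuki group. Lemma \ref{suzukilemma} contradicts the hypothesis on $n.$
\end{proof}

\section{Conclusion}

The determinant of a finite semifield defines a Frobenius splitting which commutes with all autotopisms.
It forces each $p$-group of autotopisms to act as a Galois group would, and it forces the derivations to be
simultaneously diagonalizable. These statements hold without any hypothesis on the order or the nuclei.
\par
Hughes' conjecture is not settled by Theorem \ref{solvabletheorem} when $q\equiv 2\pmod 3,$ or when $n$ is divisible
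by $3,$ by $8$ (for odd $q$) or by $64$ (for even $q$). The existence of the splitting alone cannot settle it.
For any finite group $G$ the algebra of $\ef_p$-valued functions on $G$ has the determinant form
$\prod_{g\in G}x_g,$ which also defines a $G$-invariant splitting, and its additive group is a free $G$-module.

\end{document}
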